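\documentclass[10pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}
\renewcommand{\thetheo}{\Alph{theo}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cC}{\mathcal C}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\Lip}{\operatorname{Lip}}

\begin{document}
\title{Wandering stable components: a short proof of the Berger--Biebler theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Berger and Biebler proved that five independently unfolded homoclinic tangencies of a dissipative saddle produce wandering stable components with historic behavior, for a locally dense set of parameters. They deduced that some polynomial automorphisms of $\C^2$ have wandering Fatou components. We give a short proof of their theorem, for $C^2$ families and with all its conclusions. The critical points that guide the wandering orbit are computed by a backward recursion on curves, so the construction of the domain needs no invariant foliation, Markov model or normal form.
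\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction: state of the art and main results}

This paper gives a new proof of the main theorem of Berger and Biebler \cite{BB}. We first state its consequence in complex dynamics, then the theorem itself. The last subsection describes the proof and separates what is borrowed from what is new.

\subsection{Wandering Fatou components}
Rational maps of the sphere have no wandering Fatou component \cite{Su}. In two variables, the first polynomial counterexamples were skew products built by parabolic implosion \cite{ABDPR}. For polynomial automorphisms the question goes back to Bedford and Smillie \cite{BS}. It was settled in \cite{BB} by a real method; see the surveys \cite{Du,Be26}.

\begin{theo}[{\cite[Theorem A]{BB}}]\label{A}
For every small real $b\neq0$, there is a nonempty open subset of $\R^5$ containing a dense set of parameters $p$ for which
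\[f_p(z,w)=\Big(z^6+\sum_{i=0}^4p_iz^i-w,\ bz\Big)\]
has a wandering Fatou component in $\C^2$. This component meets $\R^2$, the iterates of each of its compact subsets have diameters tending to $0$, and its points satisfy $(1)$ and $(2)$ below.
\end{theo}

\subsection{Historic behavior and wandering stable components}
Colli and Vargas \cite{CV} found wandering domains near a tangency of an affine horseshoe. Kiriki and Soma \cite{KS} showed that they occur densely in the $C^r$ Newhouse domains, $2\le r<\infty$. Both works use infinitely many local perturbations. In \cite{BB}, only the five parameters of a given family are allowed to move.

Two points are \emph{asymptotic} if the distance between their $n$-th iterates tends to $0$. A point is \emph{stable} if all nearby points are asymptotic to it. A \emph{stable component} is a connected component of the set of stable points, and it is \emph{wandering} if it is disjoint from its iterates. For a complex extension the convergence is understood to be locally uniform, which is how it is used in \cite{BB}. (By Montel's theorem this is automatic for a polynomial automorphism, or for an extension to a bounded tube.) We write $\cM(K)$ for the set of invariant probability measures on $K$.

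\begin{theo}[Main, {\cite[Theorem C]{BB}}]\label{B}
Let $(f_p)_{p\in\R^5}$ be a $C^2$ family of diffeomorphisms of a surface $M$. Suppose that an area contracting periodic saddle of $f_0$ has five quadratic homoclinic tangencies which unfold non-degenerately. Then every neighborhood of $0$ contains a nonempty open set in which, for a dense set of $p$, the map $f_p$ has a horseshoe $K_p$ and a wandering stable component $\cC$ such that:
\begin{enumerate}[$(1)$]
\item the limit set of every $x\in\cC$ contains $K_p$;
\item for every $x\in\cC$, the measures $\frac1n\sum_{i<n}\delta_{f_p^i(x)}$ diverge, and their limit set contains $t\mu+(1-t)\cM(K_p)$ for some $0<t<1$ and $\mu\in\cM(K_p)$;
\item if $f_p$ is real analytic, $\cC$ is the real trace of a wandering Fatou component of the complex extension of $f_p$, which is also a stable component of this extension.
\end{enumerate}
\end{theo}

The applications to Takens' last problem and to emergence are in \cite{BB} and are not revisited here.

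\subsection{Outline of the proof and organization of the paper}
The mechanism is that of \cite{CV,KS,BB}. A small domain alternates long journeys along a horseshoe with passages through a fold. The $j$-th journey stretches it by about $\delta_j^{-1}$. The fold squares its width, provided that it is hit at its critical point. From \cite{BB} we also take the scales $\delta_{j+1}=\delta_j^{3/2}$, the use of five parameters to keep the five latest folds tuned, and a greedy choice of journeys to produce the statistics.

The difficulty is that the critical point of a fold depends on later journeys, which are not yet chosen, and on the parameter, which is still moving. In \cite{BB} it is fixed in advance by a $C^1$ family of invariant foliations on a Markov model. Normal forms and real and complex distortion bounds then give the domain. Three observations replace these steps.
\begin{enumerate}[(a)]
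\item The critical points need not be fixed in advance. Given finitely many journeys, we compute them from last to first by pulling back vertical lines. This recursion contracts, so adding the $n$-th journey changes all earlier data by $O(\delta_n)$. That is the size of the parameter correction made at this stage anyway.
\item The recursion needs only Lipschitz bounds on $1$-jets. They all come from one graph transform along pseudo-orbits.
\item The exponents leave room. Boxes of width $\delta_j^{7/2}$, real or complex, are trapped by an inequality that tolerates the loss of a small power of $\delta_j$.
\end{enumerate}

Section \ref{s1} sets up the curves and the folds. Section \ref{s2} finds this setting in the given family, by securing strong dissipation first and thickness second. For the first we renormalize a cycle of tangencies, in the spirit of \cite{GST,Be18}; for the second we follow \cite[Chapter 6]{PT}. Proofs are included because the classical treatment assumes more smoothness than $C^2$. Section \ref{s3} builds the component and Section \ref{s4} selects the parameter. The only outside inputs are the standard facts (H1)--(H4) listed in the appendix. No result of \cite{BB} is used.

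\section{The geometric setting}\label{s1}

\subsection{Wild unfoldings}
A \emph{horseshoe} is a hyperbolic basic set which is a Cantor set. We call a hyperbolic set \emph{strongly dissipative} if
\[\log\|Df|E^s\|+100\log\|Df|E^u\|\]
has negative integral for each of its invariant measures; equivalently, its Birkhoff sums of some fixed length are negative. This property passes to nearby maps and nearby hyperbolic sets. It survives the addition of finitely many transverse connections between strongly dissipative sets, since these carry no new invariant measure.

Suppose that an unstable arc and a stable arc have a quadratic tangency at $p_*$. Write their continuations as graphs in a chart. The critical value $\nu(p)$ of their difference is the \emph{splitting function}. It is $C^2$, and $d\nu(p_*)$ is well defined up to a nonzero factor. Tangencies are \emph{independent} if these differentials are linearly independent. This is what non-degenerate unfolding means in Theorem \ref{B}. The inverse function theorem gives:

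\begin{fact}\label{transfer}
Replace the arcs of some independent quadratic tangencies by arcs which are $C^2$-close to them, jointly with the parameter. Then the new arcs have independent quadratic tangencies at a nearby parameter.
\end{fact}

Let $T\in W^u(k^-)\cap W^s(k^+)$ be a tangency. A tangency of a nearby map is \emph{$\epsilon$-close} to $T$ if it occurs within $\epsilon$ of $T$, between the corresponding arcs in the continued leaves of two points within $\epsilon$ of $k^-$ and $k^+$. A leaf is \emph{two-sided} if leaves of the same lamination accumulate on it from both sides. Two-sided leaves are dense, because a Cantor set has only countably many one-sided points.

\begin{definition}
The family is a \emph{wild unfolding at $p_*$} if $f_{p_*}$ has a strongly dissipative horseshoe $K$ and five independent quadratic tangencies $T_c\in W^u(k_c^-)\cap W^s(k_c^+)$, with $c\in\Z/5\Z$ and $k_c^\pm\in K$, such that:
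\begin{enumerate}
\item[$(W_1)$] each leaf $W^s(k_c^+)$ is two-sided;
\item[$(W_2)$] for every $\epsilon>0$ there is a nonempty open set $O$ within $\epsilon$ of $p_*$ such that, for all $p\in O$ and all $c$, the map $f_p$ has a tangency $\epsilon$-close to $T_c$.
\end{enumerate}
\end{definition}

Theorem \ref{B} is the conjunction of the next two statements, proved in Sections \ref{s2} and \ref{s4}.

\begin{proposition}\label{exists}
A family as in Theorem \ref{B} is a wild unfolding at parameters arbitrarily close to $0$.
\end{proposition}

\begin{theorem}\label{abstract}
In a wild unfolding, if $\epsilon$ is small, the conclusions of Theorem \ref{B} hold for a dense set of $p\in O$, with $K_p$ the continuation of $K$.
\end{theorem}

\subsection{Words and curves}
Consider a wild unfolding at $p_*=0$, and write $k_p$ for the continuation of $k\in K$. Birkhoff averaging gives continuous norms on $E^u$ and $E^s$ for which the rates $\sigma(k)=\|Df_0|E^u_k\|$ and $\lambda(k)=\|Df_0|E^s_k\|$ satisfy
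\[\sigma(k)>1\quad\text{and}\quad\lambda(k)<\sigma(k)^{-100}.\]

In local coordinates on $M$, parametrize the local manifolds of $k_p$ as graphs $\Gamma^u,\Gamma^s$ through $k_p$, with unit speed at the origin when $p=0$. Put $\phi_{k,p}(x,y)=\Gamma^u(x)+\Gamma^s(y)-k_p$. Since $K$ is a Cantor set, coordinates and orientations can be chosen locally constant in $k$. By (H1), these charts are $C^2$ in $(x,y,p)$ and continuous in $k$ for that topology. When $k'=f_0(k)$, the map
\[g=(g^1,g^2)=\phi_{k',p}^{-1}\circ f_p\circ\phi_{k,p}\]
preserves both axes, for every $p$.

Zooming in on $(x,y,p)$ makes the second derivatives of $g$ small. So we may assume that $g$, as a function of $(x,y,p)$ on a large box, is $\epsilon_0$-close in $C^2$ to $(\pm\sigma(k)x,\pm\lambda(k)y)$. Here $\epsilon_0$ is small in terms of the functions $\sigma,\lambda$. This remains true whenever $d(f_0(k),k')\le\rho$, for $\rho$ small.

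A \emph{word} is a sequence $w=(k_0,\dots,k_n)$ in $K$ with $d(f_0(k_i),k_{i+1})\le\rho$. It has a \emph{jump} wherever this distance is nonzero. Put $\sigma(w)=\prod_{i<n}\sigma(k_i)$. Words are concatenated along a common end letter. By transitivity, any two points of $K$ are joined by a word of bounded length.

A \emph{curve} is a function $v(t,p)$, $C^1$ in $t\in[-1,1]$, whose jet $Jv=(v,\partial_tv)$ has values in $[-\frac12,\frac12]^2$ and is $1$-Lipschitz for the norm $|t|+|p|$. Put $\|v\|=\sup|Jv|$, with the maximum norm on $\R^2$. The curve is \emph{$\kappa$-flat} if $\|v\|\le\kappa$ and $\Lip Jv\le\kappa$. Let $w^*v$ be the pullback along $w$ of the vertical graph $x=v(y,p)$. Let $w_*h$ be the pushforward of the horizontal graph $y=h(x,p)$. Both are cut to the unit square at each step.

\begin{lemma}\label{graph}
The functions $w^*v$ and $w_*h$ are curves, and
\[\|w^*v-w^*\tilde v\|\le\sigma(w)^{-0.99}\|v-\tilde v\|,\qquad\|w_*h-w_*\tilde h\|\le\sigma(w)^{-100}\|h-\tilde h\|.\]
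Given $\kappa>0$, they are $\kappa$-flat if $\rho$ is small enough and $w$ is long enough.
\end{lemma}

\begin{proof}
Consider one step $g$. It acts on the vertical jet $J=(x,s)$ at height $y$ by a $C^1$ map $G(J,y,p)$, which is $O(\epsilon_0)$-close in $C^1$ to $(\pm\sigma x,\pm\sigma s/\lambda)$. The jet of $g^*v$ solves
\[G(J,y,p)=Jv\big(g^2(x,y,p),p\big).\]
The left side expands $J$ by $\sigma-O(\epsilon_0)$, and the right side is $O(\epsilon_0)$-Lipschitz in $J$. The contraction principle gives a unique solution in $[-\frac12,\frac12]^2$. Subtracting two such equations gives
\[\|g^*v-g^*\tilde v\|\le\frac{\|v-\tilde v\|}{\sigma-O(\epsilon_0)},\qquad\Lip Jg^*v\le\frac{(1+O(\epsilon_0))\Lip Jv+m}{\sigma-O(\epsilon_0)},\]
where $m=O(\epsilon_0)$ bounds $\partial_{(y,p)}G$ on $\{|J|\le\|g^*v\|\}$. This proves the first assertion for $w^*$.

Without a jump, $G(0,y,p)\equiv0$. Hence $\|g^*0\|\to0$ as $\rho\to0$, and $m\to0$ as $\rho+\|g^*v\|\to0$. By the two inequalities, the norms and then the Lipschitz constants fall below $\kappa$ along a long word. For $w_*$, apply the same argument to $g^{-1}$, whose rate is $1/\lambda>\sigma^{100}$.
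\end{proof}

\subsection{The folds}
Replace $T_c$ and $k_c^\pm$ by suitable iterates. Then $T_c=(x_c^*,0)$ in the chart of $k_c^-$. An iterate of $f_p$, written $F_c=(F^1,F^2)$ in the charts, sends it at $p=0$ to a point $(0,y_c^*)$ in the chart of $k_c^+$. We arrange that $|x_c^*|,|y_c^*|<\frac14$. For curves $h,v$ put
\[\Delta_{h,v}(x,p)=\big(F^1-v\circ F^2\big)\big(x,h(x,p),p\big),\]
where $v$ is taken at the same $p$. Let $q_c=\frac12\partial_x^2\Delta_{0,0}$ and $\ell_c=\partial_p\Delta_{0,0}$ at $(x_c^*,0)$. By assumption $q_c\ne0$, and $\ell=(\ell_c)_c$ is an invertible linear map of $\R^5$. Zooming further in $p$, we may assume that $|\partial_p\partial_x\Delta_{0,0}|\le|q_c|$ at this point.

\begin{lemma}\label{fold}
There are segments $I_c$ about $x_c^*$ of length less than $\frac14$, a number $\kappa>0$ and a ball $\cP$ about $0$ such that the following hold for $p\in\cP$ and $\kappa$-flat curves.
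\begin{enumerate}[$(1)$]
\item Almost everywhere on $I_c$, $\partial_x^2\Delta_{h,v}/2q_c\in[0.99,1.01]$. There is a unique critical point $x(h,v)$, which stays away from $\partial I_c$ and is $1$-Lipschitz in $p$. The critical value $e(h,v)$ satisfies $\Lip(e(h,v)-\ell_c)\le(2\|\ell^{-1}\|)^{-1}$.
\item $|x(h,v)-x(\tilde h,\tilde v)|+|e(h,v)-e(\tilde h,\tilde v)|\le C(\|h-\tilde h\|+\|v-\tilde v\|)$.
\item The band $A_c=I_c\times[-2\kappa,2\kappa]$ misses $K_p$. Every path in $A_c$ from $\{|x-x(h,v)|\le\kappa\}$ to a vertical side meets $W^s(K_p)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $I_c$ and $\cP$ so small that the first and second derivatives of $F_c$ are almost constant. We have
\[\partial_x\Delta_{h,v}=\partial_xF^1+h'\,\partial_yF^1-v'(F^2)\,(\partial_xF^2+h'\,\partial_yF^2).\]
Since $D^2F_c$ is uniformly continuous, $\Delta_{h,v}-\Delta_{0,0}$ and its $x$-derivative tend to $0$ with $\kappa$, together with their Lipschitz constants in $(x,p)$. This gives the claims on the critical point. As $e$ is the minimum or the maximum of $\Delta_{h,v}$ on $I_c$, the difference $e(p)-e(p')$ lies between two values of $\Delta_{h,v}(\cdot,p)-\Delta_{h,v}(\cdot,p')$. This completes (1). The same formula shows that $\Delta_{h,v}$ and $\partial_x\Delta_{h,v}$ are Lipschitz functions of the jets, whence (2).

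For (3), note that $T_c\notin K$. By $(W_1)$, some stable leaf close to the vertical axis separates the tip of the parabola $F_c(I_c\times\{0\})$ from its two ends. This persists for the band when $\kappa$ and $\cP$ are small.
\end{proof}

We now fix $\kappa$, then $\rho$ as in Lemma \ref{graph}, then $\epsilon$ small and $O\subset\cP$ as in $(W_2)$. From here on, $C$ denotes constants depending only on these choices.

\begin{fact}\label{tangent}
Let $p\in O$ and $c\in\Z/5\Z$. There are a word $u$ ending at $k_c^-$ and a word $s$ starting at $k_c^+$, each with at most one jump, such that $e(u_*0,s^*0)(p)=0$. The numbers $\sigma(u)$ and $\sigma(s)$ can be any prescribed large numbers, up to a factor in $[1,C]$.
\end{fact}

\begin{proof}
By $(W_2)$ there is a tangency between the leaves of two points $k^\pm$ close to $k_c^\pm$. These leaves are $u_*0$ and $s^*0$ for $u=(f_0^{-m}k^-,\dots,f_0^{-1}k^-,k_c^-)$ and $s=(k_c^+,f_0k^+,\dots,f_0^nk^+)$, whatever $m,n\ge1$ are.
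\end{proof}

\section{Families containing a wild unfolding}\label{s2}

\subsection{One-dimensional limits}
Let $(Q_a)$ be a smooth family of maps of a finite union of lines, and put $\hat Q_a(X,Y)=(Q_a(X),X)$. A repelling cycle of $Q_a$ is a saddle of $\hat Q_a$, with zero stable multiplier and vertical stable manifolds. Along a backward orbit free of critical points, its unstable manifold is a graph over $X$. So (H1) gives the following for every family of embeddings $C^2$-close to $(\hat Q_a)$ on a large compact set.

\begin{fact}\label{oneD}
The continuations of the hyperbolic repelling sets of $Q_a$ are strongly dissipative. Let $\zeta$ have a backward orbit converging to a repelling cycle $A$ and a forward orbit landing on a repelling cycle $B$. Suppose that these orbits contain no critical point other than $\zeta$.
\begin{enumerate}[$(1)$]
\item If $\zeta$ is not critical, $W^u(A)$ crosses $W^s(B)$ transversally.
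\item If $\zeta$ is a quadratic critical point, $W^u(A)$ and $W^s(B)$ contain arcs with a splitting function $C^1$-close to $Q_a(\zeta_a)-b_a$. Here $\zeta_a$ continues the critical point, and $b_a$ continues its image as a preimage of $B$.
\end{enumerate}
\end{fact}

\begin{proof}[Proof of Theorem \ref{A} from Theorem \ref{B}]
The map is conjugate to $(Q_p(z)-bw,z)$, where $Q_p(z)=z^6+\sum p_iz^i$. Consider $T(z)=z^6-6z^4+9z^2-2$, for which $T(2\cos t)=2\cos6t$. Its five critical points $2\cos(k\pi/6)$ have critical values $\pm2$, which map to the fixed point $2$. The branch $t\mapsto t/6$ gives them backward orbits converging to $2$. By Fact \ref{oneD}, it suffices to check that the five limit splitting functions are independent.

Let $\dot Q$ be a polynomial of degree at most $4$ on which their differentials vanish. Let $L(z)=\alpha z+\beta$ be such that $L(2)$ and $L(-2)$ are the velocities of the fixed point $2$ and of its preimage $-2$. The polynomial $\dot Q-L\circ T+T'L$ vanishes at the five critical points, by assumption. It vanishes at $\pm2$, by the definition of $L$. Its degree is at most $6$, so it is zero. The coefficient of $z^6$ gives $\alpha=0$, and that of $z^5$ then gives $\beta=0$. Hence $\dot Q=0$.

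So Theorem \ref{B} applies for small $b\ne0$. The assertion on diameters is part of Proposition \ref{component} below.
\end{proof}

\subsection{Renormalization}
\begin{lemma}\label{renorm}
Let an area contracting saddle $P$ have $d$ independent quadratic homoclinic tangencies at $p=0$, in a $C^2$ family with $d$ parameters. For each large $n$ there are an affine reparametrization $p=p_n(a)$, with $p_n\to0$, and charts $(X,Y)$ indexed by $i\in\Z/d\Z$, with the following property. An iterate of $f_p$ goes from the $i$-th chart to the next, and converges to $(X^2+a_i,X)$ in $C^2$ on compact sets of $(X,Y,a)$.

Suppose also that $d=1$ and that $P$ is strongly dissipative, with a negative unstable multiplier and a transverse homoclinic point. Then, for $a$ near $-2$:
\begin{enumerate}[$(i)$]
\item $W^u(P)$ contains arcs converging in $C^1$ to $X\mapsto(X^2+a,X)$;
\item for large $n$, the unstable manifold of the saddle $B$ near $(2,2)$ crosses $W^s(P)$ transversally.
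\end{enumerate}
\end{lemma}

\begin{proof}
Take a chart at $P$ whose axes are its local manifolds, and let $\sigma>1>\lambda$ be the moduli of its multipliers. Consider the orbit segment of $n$ periods in the chart which starts at height $y$ and ends at abscissa $x$. Write its end points as $(\cX_n(x,y,p),y)$ and $(x,\cY_n(x,y,p))$. By the inclination lemma, with $x$ or $y$ as an extra parameter, $\cX_n,\cY_n\to0$ in $C^2$.

The $m$-th point of the segment is $(x_m,y_m)=(O(\sigma^{m-n}),O(\lambda^m))$. The derivative there has diagonal entries $\pm\sigma,\pm\lambda$ up to $O(|x_m|+|y_m|)$, upper entry $O(x_m)$ and lower entry $O(y_m)$. Pulling back the vertical direction thus gives slopes $O(\sigma^{m-n})$, and pushing forward the horizontal one gives slopes $O(\lambda^m)$. Multiplying the rates along these directions, we get
\begin{equation}\label{cross}
|\partial_x\cX_n|\asymp\sigma^{-n},\qquad\partial_y\cX_n=O(\sigma^{-n}),\qquad|\cY_n|+|\partial_x\cY_n|+|\partial_y\cY_n|=O(\lambda^n).
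\end{equation}

Let $F_i$ be an iterate sending the $i$-th tangency from $(x_i^*,0)$ to $(0,y_{i+1}^*)$. Put $q_i=\frac12\partial_x^2F_i^1(x_i^*,0,0)$ and $G_i(x,y,p)=F_i(x,\cY_n(x,y,p),p)$. We use $(x,y)$ as coordinates on orbit segments. The segment $(x,y)$ is followed, after $F_i$, by the segment $(x',y')$ exactly when
\[y'=G_i^2(x,y,p)\quad\text{and}\quad E_i(x,y,x',p):=G_i^1-\cX_n(x',G_i^2,p)=0.\]
As $n\to\infty$, $E_i\to F_i^1(x,0,p)$ in $C^2$.

Choose a center $(\bar x_i,\bar y_i,\bar p)$ such that $E_i=\partial_xE_i=0$ at $(\bar x_i,\bar y_i,\bar x_{i+1},\bar p)$ and $G_i^2(\bar x_i,\bar y_i,\bar p)=\bar y_{i+1}$, for all $i$. This is possible because the system converges in $C^1$ to one with the non-degenerate solution $(x_i^*,y_i^*,0)$. With derivatives taken at the center, define $\alpha_i$ by
\[q_i\alpha_i^2=-\partial_{x'}E_i\cdot\alpha_{i+1}.\]
These equations determine the signs, and are an invertible linear system in the $\log|\alpha_i|$. By \eqref{cross}, $|\alpha_i|\asymp\sigma^{-n}$. In the $i$-th chart, set
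\[x=\bar x_i+\alpha_iX,\qquad y=\bar y_i+\alpha_{i-1}\,\partial_xG_{i-1}^2\cdot Y,\qquad\partial_pE_i\cdot(p-\bar p)=q_i\alpha_i^2a_i.\]
Here $\partial_xG_{i-1}^2$ has a nonzero limit, since $F_{i-1}$ is a diffeomorphism.

Then $E_i/q_i\alpha_i^2\to X^2+a_i-X'$ in $C^2$. Indeed, the first derivatives at the center converge because $\partial_yE_i=O(\lambda^n)=o(\sigma^{-n})$. The second derivatives converge because the limit of $E_i$ does not depend on $y$ or $x'$, and $p-\bar p=O(\sigma^{-2n})$. Likewise $Y'\to X$. This proves the first part.

Now let $d=1$ and drop the index. Strong dissipation gives $\lambda^n=o(\alpha^2)$. By \eqref{cross}, replacing $\cY_n$ by $0$ then changes the rescaled equations by $o(1)$ in $C^1$. The new equations describe the image of the axis $W^u_{loc}(P)$, which proves $(i)$.

For $(ii)$, fix $r$ small and $R$ large. By \eqref{cross}, on the region $R|\alpha|\le|x-\bar x|\le r$ we have
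\[|\partial_xE|\ge|q|\,|x-\bar x|,\qquad\partial_yE=o(\alpha),\qquad|\partial_{x'}E|\asymp|\alpha|.\]
So the return map preserves the cone $|dy|\le|dx|$ there, and at least doubles $|dx|$. By the first part, the outer branch of $W^u(B)$ is tangent to this cone on a fundamental domain starting at $X=R$. It therefore continues as a graph until $|x-\bar x|=r$. Read at the end of the orbit segments, this graph is $C^1$-close to the horizontal axis.

The assumptions on $P$ imply that $W^s(P)$ accumulates on $W^s_{loc}(P)$ from both sides, so it cuts the parabola $F(W^u_{loc}(P))$ near its tip. Thus $W^s(P)$ crosses the axis transversally on each side of $x^*$, at two points within $r/2$ which do not depend on $n$. For large $n$ our graph crosses it near one of them.
\end{proof}

\subsection{Proof of Proposition \ref{exists}}
All the parameter changes below are arbitrarily small.

\medskip\noindent\textbf{Step 1: strong dissipation.}
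Apply Lemma \ref{renorm} with $d=5$. The limit is the family $(X,i)\mapsto(X^2+a_i,i+1)$, which we study at $a_i=-2$. Let $A$ and $B$ be its cycles $X=-1$ and $X=2$. Each critical point $0$ has a backward orbit converging to $A$ under the branch $-\sqrt{X+2}$, and has forward orbit $0\mapsto-2\mapsto2$. If $(b_i)$ is the continuation of $B$, the splitting functions are $a_i+b_{i+1}$. They are independent: the relations $\dot a_i=-\dot b_{i+1}$ and $\dot b_{i+1}=4\dot b_i+\dot a_i$ give $\dot b_{i+1}=2\dot b_i$, so $\dot b=0$ and $\dot a=0$.

The point $1$ maps to $A$, and it has backward orbits converging to $A$ and to $B$. By Fact \ref{oneD}, both $W^u(A)$ and $W^u(B)$ cross $W^s(A)$ transversally. In particular $W^s(A)$ accumulates on $W^s(B)$. By Fact \ref{transfer}, we may turn the five tangencies into homoclinic tangencies of $A$.

Rename this saddle $P$. It is strongly dissipative, its unstable multiplier is close to $(-2)^5<0$, and it has a transverse homoclinic point. By (H2), it lies in a strongly dissipative horseshoe $\Lambda_1$.

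\medskip\noindent\textbf{Step 2: thickness.}
Restrict the family to the $C^2$ curve on which four of the tangencies persist, and apply Lemma \ref{renorm} to the fifth. By (H4), for large $n$ and $a$ near $-2$ we get a strongly dissipative horseshoe $\Lambda_2$ with $\tau^u(\Lambda_1)\tau^s(\Lambda_2)>1$. Let $B$ now be the saddle near $(2,2)$.

The map $X^2-2$ is conjugate to the tent map, so $0$ has a backward orbit converging to any given cycle in $(-2,2)$. By Fact \ref{oneD}, at some $a$ near $-2$ a leaf of $W^u(\Lambda_2)$ is quadratically tangent to $W^s(B)$, and $a$ unfolds this tangency. By Fact \ref{transfer}, we may take that leaf two-sided. A neighboring leaf then crosses $W^s(B)$ transversally.

By $(ii)$, $W^u(B)$ crosses $W^s(P)$. By $(i)$, $W^u(P)$ crosses the nearly vertical leaves of $W^s(\Lambda_2)$. So (H2) gives a strongly dissipative horseshoe $K$ containing $\Lambda_1$, $\Lambda_2$ and $B$. It has five independent tangencies, since the new one unfolds along the curve on which the other four persist.

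\medskip\noindent\textbf{Step 3: persistence.}
The leaves of $W^u(\Lambda_1)$ are dense in $W^u(K)$, and the two-sided leaves of $W^s(\Lambda_2)$ are dense in $W^s(K)$. By Fact \ref{transfer}, at some parameter $p_*$ we have five independent tangencies between such leaves. This gives $(W_1)$.

Given $\epsilon$, apply (H3) to the first tangency, along the curve on which the other four splitting functions vanish. We reach a point of this curve near which every parameter has a tangency $\epsilon$-close to the first. Staying in that neighborhood, do the same for the second tangency, keeping the other splitting functions constant. After five such steps we have $(W_2)$.\qed

\section{Sufficient conditions for a wandering stable component}\label{s3}

We return to the setting of Section \ref{s1}. For a small $\delta>0$, put
\[\delta_j=\delta^{(3/2)^j}\quad\text{and}\quad\gamma_j=\delta_j^{7/2}.\]
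Since $(3/2)^5>7.5$, we have $\delta_{j+5}\le\delta_j^{7.5}$. Indices of folds are read modulo $5$. In this section $p$ is fixed and $f=f_p$.

\begin{definition}
A \emph{critical chain} is a sequence of words $w_j$ from $k_{j-1}^+$ to $k_j^-$ and of points $x_j\in I_j$, $j\ge1$, such that, with $h_j=w_{j*}0$ and $v_j=w_j^*x_j$:
\begin{enumerate}
\item[$(C_1)$] $\delta_j^{-1}\le\sigma(w_j)^{0.99}$ and $\sigma(w_j)^{1.01}\le\delta_j^{-1.1}$;
\item[$(C_2)$] $x_j=x(h_j,v_{j+1})$ and $|e(h_j,v_{j+1})|\le C\delta_{j+5}$.
\end{enumerate}
\end{definition}

\begin{proposition}\label{component}
Given a critical chain, $f$ has a stable component $\cC$ whose orbits eventually follow $w_j,F_j,w_{j+1},F_{j+1},\dots$ If $f$ is analytic, $\cC$ is the real trace of a Fatou component $\tilde\cC$ which is a stable component of the complex extension. The iterates of each compact subset of $\tilde\cC$ have diameters tending to $0$.
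\end{proposition}

The proof takes the rest of this section.

\subsection{The trapping boxes}
Write $w_{j+1}=(k_0,\dots,k_n)$. In the chart of $k_i$, let $V^i$ be the pullback of the line $x=x_{j+1}$, and $H^i$ the pushforward of the axis $y=0$. Put $\xi^i=x-V^i(y)$ and $\eta^i=y-H^i(x)$. An orbit \emph{follows} $w_{j+1}$ if it starts with $|y|\le\frac12$ and satisfies $|\xi^i|<\frac14$ at each step.

The function $\xi^{i+1}\circ g$ vanishes where $\xi^i$ does, and similarly for $\eta$. Integrating their derivatives along horizontal and vertical segments, we get on such orbits
\begin{equation}\label{step}
\begin{aligned}
\xi^{i+1}\circ g&=a_i\,\xi^i,&\quad&\sigma(k_i)^{0.99}\le|a_i|\le\sigma(k_i)^{1.01},\\
\eta^{i+1}\circ g&=b_i\,\eta^i,&&|b_i|\le\sigma(k_i)^{-100}.
\end{aligned}
\end{equation}
The jets of curves are Lipschitz, so $\log|a_i|$ and $\log|b_i|$ are uniformly Lipschitz functions. The sign of each $a_i$ is constant. Since $g$ is close to a hyperbolic linear map, two orbits $(z^i),(z'^i)$ following the word satisfy
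\begin{equation}\label{sum}
\sum_i|z^i-z'^i|\le C\big(|y^0-y'^0|+|x^n-x'^n|\big).
\end{equation}

On the band $A_j$ use the coordinates $\xi=x-x_j$ and $\eta=y-h_j(x)$, and define
\[\Sigma_j=A_j\cap\{|\eta|<\delta_j^{50}\},\qquad B_j=\Sigma_j\cap\{|\xi|<\gamma_j\},\qquad\Psi=\xi^0\circ F_j.\]
On $\eta=0$ we have $\Psi=\Delta_{h_j,v_{j+1}}$. So $(C_2)$ and Lemma \ref{fold} give $\partial_\eta\Psi=O(1)$ and, on $\Sigma_j$,
\begin{equation}\label{quad}
|\Psi-q_j\xi^2|\le0.01|q_j|\xi^2+O(\delta_j^{7.5}),\qquad|\xi\partial_\xi\Psi-2q_j\xi^2|\le0.02|q_j|\xi^2+O(\delta_j^{50}).
\end{equation}

A point of $A_j$ \emph{passes} if its image under $F_j$ follows $w_{j+1}$ and ends with $x\in I_{j+1}$. Let $R_j$ be the resulting return map. By \eqref{step} and $(C_1)$, the image has $|\eta|\le\delta_{j+1}^{100}$, so it lies in $\Sigma_{j+1}$.

On $B_j$ we have $|\Psi|\le C\delta_j^7$. For large $j$, \eqref{step} and $(C_1)$ then give, all along the word,
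\begin{equation}\label{trap}
|\xi^i|\le C\delta_j^7\,\delta_{j+1}^{-1.1}=C\delta_j^{5.35}<\delta_j^{5.25}=\gamma_{j+1}.
\end{equation}
Hence $R_j(B_j)\subset B_{j+1}$. By \eqref{sum}, the intermediate images have diameter $O(\gamma_j)$.

Choose times $N_j$ such that $R_j=f^{N_{j+1}-N_j}$, and let
\[\cC=\bigcup_{j\text{ large}}f^{-N_j}(B_j).\]
This is an increasing union of connected open sets, and any two of its points are asymptotic.

\subsection{Identification of the component}
Let $S$ be the set of points asymptotic to those of $\cC$. The next lemma shows that $\cC$ is a stable component. Its precise form is needed only for the real trace in item (3).

\begin{lemma}\label{interior}
The interior of $S$ is $\cC$.
\end{lemma}

\begin{proof}
Suppose that $z\in\operatorname{int}S\setminus\cC$. For $j\ge j_0$, with $j_0$ large, the point $z_j=f^{N_j}(z)=(\xi_j,\eta_j)$ lies in $\Sigma_j$, passes, and satisfies $\gamma_j\le|\xi_j|\le\kappa$. Take a short path in $S$ from $z$ to a point $z'$, whose image in $\Sigma_{j_0}$ has constant $\eta$ and increasing $|\xi|$.

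The whole path passes forever. Otherwise, at the first failure, an initial subpath would pass and end on a vertical side of the next band. It would meet $W^s(K_p)$, by Lemma \ref{fold}(3). But orbits in $S$ return infinitely often to the bands, which miss $K_p$.

At a passing point $|\Psi|\le\delta_{j+1}$. By \eqref{quad}, both $\xi_j$ and $\xi_j'$ are therefore $O(\delta_{j+1}^{1/2})$. Put $L_j=\log(\xi_j'/\xi_j)$. We prove by induction that
\[L_j\ge1.8^{j-j_0}L_{j_0}>0\quad\text{and}\quad|\eta_j-\eta_j'|\le\delta_j^{50}L_j.\]
Join $z_j$ to $z_j'$ by the path on which $\eta$ is an affine function of $t=\log|\xi|$. Along it $\xi^2\ge\delta_j^7$ and $|d\eta/dt|\le\delta_j^{50}$, so \eqref{quad} gives $d\log|\Psi|/dt\ge1.9$. Thus $\Psi(z_j')/\Psi(z_j)\ge e^{1.9L_j}$.

Let $D$ be the sum of the distances between the two orbits along $w_{j+1}$. We have $|\xi_j-\xi_j'|\le\max(|\xi_j|,|\xi_j'|)\,|L_j|$, and likewise at $j+1$. So \eqref{sum} gives $D=o(L_j+|L_{j+1}|)$, uniformly as $j\to\infty$. By \eqref{step},
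\[L_{j+1}\ge1.9L_j-CD\quad\text{and}\quad|\eta_{j+1}-\eta_{j+1}'|\le C\delta_{j+1}^{100}D.\]
This completes the induction. It contradicts $L_j\le\log(1/\gamma_j)=O(1.5^j)$.
\end{proof}

\subsection{The complex extension}
Suppose that $f$ is analytic, and that the coordinates used on $M$ are analytic. By (H1), the charts $\phi_{k,p}$ extend holomorphically to a uniform neighborhood of the real box. Let $U=[-1,1]+i[-r,r]$, with $r$ so small that on $U^2$ each $g$ and its inverse remain $O(\epsilon_0)$-close in $C^1$ to their linear models.

Consider the holomorphic maps $v:U\to U$ which send $[-1,1]$ into $[-\frac12,\frac12]$ and satisfy $|v'|\le\frac12$. The contraction principle solves $g^1(x,y)=v(g^2(x,y))$ for $x$ within this class. Indeed the maps involved are real, so the bounds on their derivatives control imaginary parts. The same holds for horizontal graphs. Hence all $V^i$ and $H^i$ extend to $U$, and the bounds in \eqref{step} and \eqref{sum} hold for complex orbits near the real plane.

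Define $\tilde B_j\subset\C^2$ by $|\xi|<\gamma_j$ and $|\eta|<\delta_j^{50}$. The function $\Psi$ is holomorphic and bounded on a ball of fixed size, so $(C_2)$ and Cauchy's inequality give $|\Psi|\le C\delta_j^7$ on $\tilde B_j$. Therefore \eqref{trap} holds again, with imaginary parts $O(\gamma_j)$ along the word. So $R_j(\tilde B_j)\subset\tilde B_{j+1}$, and the diameters of the iterates tend to $0$.

It follows that $\cC$ lies in a Fatou component $\tilde\cC$. Every limit of iterates on $\tilde\cC$ is constant on an open set, hence constant. So the iterates of each compact subset have diameters tending to $0$. Conversely, a connected open set of stable points which contains $\tilde\cC$ lies in the Fatou set. Thus $\tilde\cC$ is a stable component. Its real trace is open in $M$ and contained in $S$, so it equals $\cC$ by Lemma \ref{interior}. This proves Proposition \ref{component}.\qed

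\section{Parameter selection}\label{s4}

\subsection{An infinite chain of near tangencies}
\begin{proposition}\label{select}
Let $p_0\in O$ and let $\delta$ be small. Some $p\in O$ with $|p-p_0|\le C\delta$ has a critical chain. Its words have the form $w_j=s_jm_ju_j$, where $s_j$ and $u_j$ have at most one jump each. Once $w_1,\dots,w_{j-1},s_j,u_j$ are known, $m_j$ may be any word joining $s_j$ to $u_j$ with $\sigma(m_j)\le\delta_j^{-0.03}$.
\end{proposition}

\begin{proof}
We take $\sigma(s_j)=\delta_j^{-1.02}$ and $\sigma(u_j)=\delta_j^{-0.01}$, up to factors in $[1,C]$. This gives $(C_1)$. All these words are long, so the curves they produce are $\kappa$-flat.

At stage $n$ we have words $w_1,\dots,w_n,s_{n+1}$ and a parameter $p_n$. Put $h_j=w_{j*}0$. Starting from $v_{n+1}^n=s_{n+1}^*0$, define for $j=n,n-1,\dots,1$ the functions of $p\in\cP$
\[x_j^n=x(h_j,v_{j+1}^n),\qquad e_j^n=e(h_j,v_{j+1}^n),\qquad v_j^n=w_j^*x_j^n.\]
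The last definition makes sense because $x_j^n$ is $1$-Lipschitz in $p$, and so is a curve. For $j\le0$ put $e_j^n(p)=\ell_j(p-p_0)$. The induction hypothesis is
\begin{equation}\label{five}
e_j^n(p_n)=0\quad\text{for }n-4\le j\le n.
\end{equation}
It holds at stage $0$, with any $s_1$ of the right size, without jumps, starting at $k_0^+$.

To go to stage $n+1$, apply Fact \ref{tangent} to the fold $n+1$ at $p_n$. This gives $u_{n+1}$ and $s_{n+2}$. Then choose $m_{n+1}$. By Lemma \ref{graph}, $\|h_{n+1}-u_{n+1*}0\|\le\delta_{n+1}$. By Lemma \ref{fold}(2),
\begin{equation}\label{new}
|e_{n+1}^{n+1}(p_n)|\le C\delta_{n+1}.
\end{equation}

Both $v_{n+1}^{n+1}$ and $v_{n+1}^n$ are pullbacks by $s_{n+1}$, so they are $\delta_{n+1}$-close. For $1\le j\le n$, the same two lemmas give
\[\|v_j^{n+1}-v_j^n\|\le\delta_j\sup|x_j^{n+1}-x_j^n|\le C\delta_j\|v_{j+1}^{n+1}-v_{j+1}^n\|\le\|v_{j+1}^{n+1}-v_{j+1}^n\|.\]
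Therefore, with a constant independent of $j$ and $n$,
\begin{equation}\label{old}
|x_j^{n+1}-x_j^n|+|e_j^{n+1}-e_j^n|\le C\delta_{n+1}\quad\text{on }\cP,\text{ for all }1\le j\le n.
\end{equation}

The five functions $e_j^{n+1}$, $n-3\le j\le n+1$, belong to five different folds. They form a map $E:\cP\to\R^5$ with $|E(p_n)|\le C\delta_{n+1}$, by \eqref{five}, \eqref{new} and \eqref{old}. By Lemma \ref{fold}(1), the map $p\mapsto p-\ell^{-1}E(p)$ is $\frac12$-Lipschitz. It has a fixed point $p_{n+1}$ with
\[|p_{n+1}-p_n|\le C\delta_{n+1}.\]
This is \eqref{five} at stage $n+1$. All the $p_n$ stay within $C\delta$ of $p_0$, hence in $O$.

Let $p=\lim p_n$ and $x_j=\lim_nx_j^n(p)$. By continuity, $x_j=x(h_j,v_{j+1})$ at $p$, and $e(h_j,v_{j+1})(p)=\lim_ne_j^n(p_n)$. The latter sequence vanishes at $n=j+4$. Its $n$-th increment is $O(\delta_{n+1})$, by \eqref{old} and the uniform Lipschitz bound in $p$. So its limit is $O(\delta_{j+5})$, which is $(C_2)$.
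\end{proof}

\subsection{Proof of Theorem \ref{abstract}}
By Propositions \ref{select} and \ref{component}, it remains to choose the words $m_j$ so as to get the statistics, and to check that the components wander. We write $\cM(K)$ for the invariant measures of $f_0$ on $K$.

List the letters of $w_1,w_2,\dots$, repeating $k_j^-$ during the fold $F_j$, and call this sequence the \emph{code}. Let $n_j$ be the time at which $s_j$ ends, and let $\mu_j$ be the empirical measure of the code up to that time. Both are known before $m_j$ is chosen. By $(C_1)$, $n_j\le C\log(1/\delta_j)$.

So, for a small fixed $\theta>0$, we may take for $m_j$ an orbit segment of $f_0|K$ of length $\lfloor\theta n_j\rfloor$, joined to $s_j$ and $u_j$ by words of bounded length. Let $\nu_j$ be the empirical measure of this segment. Fix a metric on the compact space of pairs of probability measures on $K$. Choose the segment that maximizes the distance $r_j$ from $(\mu_j,\nu_j)$ to the earlier pairs.

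By compactness, $r_j\to0$. Periodic measures are dense in $\cM(K)$ by (H2), and they are approximated by admissible segments. So for each $\nu\in\cM(K)$, the distance from $(\mu_j,\nu)$ to the set of all chosen pairs tends to $0$. Let $\mu$ be an accumulation point of $(\mu_j)$. Then $\{\mu\}\times\cM(K)$ lies in the closure of the chosen pairs, and all but countably many of its points are limits of subsequences. As $\cM(K)$ is convex and not a point, all of them are.

At the end of the $j$-th segment, the empirical measure of the code is $t\mu_j+(1-t)\nu_j+o(1)$, where $t=1/(1+\theta)$. Hence the limit measures of the code include $t\mu+(1-t)\cM(K)$.

Each $w_j$ has a bounded number of jumps, and the lengths of these words tend to infinity. So jumps and folds have density zero in the code, and $\mu$ is invariant. By hyperbolicity, an orbit of $\cC$ is close to the origin $k_p$ of the current chart at all times far from a jump or a fold. Its limit measures are therefore the images of those of the code under the conjugacy $k\mapsto k_p$. This proves (2). Taking $\nu$ with full support proves (1).

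If $\cC$ met $f_p^q(\cC)$ for some $q\ge1$, a point $x\in\cC$ would be asymptotic to $f_p^q(x)$. Its limit set would be fixed pointwise by $f_p^q$, contradicting (1). So $\cC$ is wandering. The same argument applies to $\tilde\cC$, because any two points are asymptotic in a Fatou component containing an iterate of $\cC$. With Proposition \ref{component}, this proves (3).\qed

\appendix
\section{Standard results from hyperbolic theory}

\noindent\textbf{(H1) Invariant manifolds} \cite[Appendix 1]{PT}, \cite[Proposition 9.1]{Be10}, \cite[Lemma 1.7]{Be16}. In a $C^2$ family, a hyperbolic set has a continuation. Its local stable and unstable manifolds are $C^2$ jointly in the point and the parameter. In this topology they depend continuously on the base point and on the family. This includes non-invertible maps, with unstable manifolds attached to backward orbits. The inclination lemma holds in the same topology. For an analytic diffeomorphism, the stable manifold theorem applied to the holomorphic extension shows that these manifolds extend to a uniform complex neighborhood.

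\medskip\noindent\textbf{(H2) Horseshoes} \cite[Chapter 2]{PT}, \cite[Lemma 8]{Ne}, \cite{Si}. A saddle with a transverse homoclinic orbit lies in a horseshoe. So do finitely many saddles and horseshoes joined cyclically by transverse heteroclinic orbits. This horseshoe can be taken in any neighborhood of the given sets and orbits. The periodic measures of a horseshoe are dense among its invariant measures.

\medskip\noindent\textbf{(H3) Thickness and the gap lemma} \cite{Ne}, \cite[Chapter 4 and \S6.1]{PT}. The stable and unstable laminations of a horseshoe $\Lambda$ of a $C^2$ surface diffeomorphism have local thicknesses $\tau^s(\Lambda),\tau^u(\Lambda)>0$. These are invariant under iteration and smooth conjugacy, and continuous under $C^2$ perturbation. Suppose that $\tau^u(\Lambda_1)\tau^s(\Lambda_2)>1$, and that a family $(f_t)$ unfolds non-degenerately at $t=0$ a quadratic tangency $T$ between $W^u(\Lambda_1)$ and $W^s(\Lambda_2)$. Then, for every $\epsilon>0$, there are arbitrarily small $t$ such that every diffeomorphism $C^2$-close to $f_t$ has a tangency $\epsilon$-close to $T$.

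\medskip\noindent\textbf{(H4) Thick horseshoes} \cite[\S6.2 and \S6.3, Proposition 1]{PT}. For every $\tau$, the map $X^2-2$ has a hyperbolic Cantor set in $(-2,2)$ with the following property. For every embedding $C^2$-close to $(X^2-2,X)$ on a large square, its continuation is a horseshoe with $\tau^s>\tau$.

\end{document}
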